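\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\vis}{\mathrm{vis}}

\title{The Beer-Index from the Shoelace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Beer-index} of a polygon $P$ is the probability that the segment between two independent, uniformly random points of $P$ stays in $P$.
Abrahamsen and Fredslund-Hansen proved that if $P$ has $n$ corners, and possibly holes, then a closed form for this probability can be found in $O(n^2)$ time.
We give a short proof of their theorem.
The shoelace formula splits the area seen from a point into one term for each visible corner, and we integrate each term over the visibility polygon of its own corner.
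The result is a one-line formula whose derivation needs a single elementary integral in one variable.
\end{abstract}

\section{Introduction}

Let $P$ be a polygon with $n$ corners, possibly with holes.
Points $p,q\in P$ \emph{see} each other if $pq\subset P$, and the \emph{visibility polygon} $\vis(p)$ consists of the points seen by $p$.
Writing $\vert\cdot\vert$ for area, we study the quantity
\begin{equation}\label{eq:def}
B(P):=\frac1{\vert P\vert^2}\iint_{p\in P}\iint_{q\in P}[pq\subset P]\diff q\diff p
=\frac1{\vert P\vert^2}\iint_{p\in P}\vert\vis(p)\vert\diff p.
\end{equation}

\paragraph{Beer-index.}
The number $B(P)$ measures how close $P$ is to being convex.
It goes back to Beer~\cite{beer}, and Stern~\cite{stern} proposed to approximate it by sampling the last integrand in~\eqref{eq:def}.
Rote~\cite{rote} obtained an exact expression with $O(n^9)$ terms by partitioning $P$ according to what is visible, and he later lowered the count to $O(n^7)$.
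Buchin, Kostitsyna, L\"offler and Silveira~\cite{bkls} integrated over cells in the dual plane and stated a running time of $O(n^2)$.
Abrahamsen and Fredslund-Hansen~\cite{af} showed that the journal version of that algorithm can take $\Omega(n^4)$ time, and they established the quadratic bound by another method.

Their proof, the simplest one we know of, sweeps a pair of parallel rays around every edge.
It follows a family of rotating trapezoids through the events that create and destroy them, and it bounds the total number of events by a charging argument.
Each trapezoid is then normalized and contributes a fourfold integral, whose explicit value is obtained with Maple.

We work directly with the last integral in~\eqref{eq:def}.
As a whole, the polygon $\vis(p)$ changes its combinatorial type very often when $p$ moves.
However, its area is a sum of terms $A_v(p)$, one for each corner $v$ that $p$ sees, and $A_v(p)$ depends only on the direction from $p$ to $v$ and on the edge hit behind $v$.
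Since $p$ sees $v$ exactly when $v$ sees $p$, we can integrate $A_v$ over $\vis(v)$, separately for each $v$.
This requires only $O(n)$ triangles per corner, and on each triangle we just need the mean position of a point on a segment.
Table~\ref{tab:compare} compares the two proofs.

\begin{theorem}[first proved in~\cite{af}]\label{thm:beer}
Let $P$ be a polygon with $n$ corners, possibly with holes.
In $O(n^2)$ time and space, one can write $B(P)$ as a sum of $O(n^2)$ closed-form expressions of size $O(1)$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Proof in~\cite{af} & Section~\ref{sec:beer} \\
\hline
Subroutine & visibility polygons of the corners & the same \\
One term for each & rotating trapezoid & fixed triangle \\
Terms are found by & handling events with a queue & merging two lists per corner \\
Integral & fourfold, with several special cases & $\int_0^1 \rho t/(1-t+\rho t)\diff t$ \\
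Explicit formula & Maple output & equation~\eqref{eq:main} \\
\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:beer}.}
\label{tab:compare}
\end{table}

\paragraph{The area seen from a point.}
The function $p\mapsto\vert\vis(p)\vert$ has been studied for the purpose of placing a single guard, by Ntafos and Tsoukalas~\cite{nt} and by Cheong, Efrat and Har-Peled~\cite{ceh}.
It is well known that its variation is governed by the shadows that concave corners cast on the boundary.
Ganguli, Cort\'es and Bullo~\cite{gcb} express its gradient as a sum over such corners, and Banzal, Cort\'es and Mart\'inez~\cite{bcm} treat polygons with holes.
Our identity~\eqref{eq:local} is a form of this familiar principle.
The subdivision of $\vis(v)$ into pairs of opposite triangles is taken from~\cite[Section~5.2]{af}, where it is used for geodesic distances.
Our contribution is the observation that these ingredients give the Beer-index once the sum and the integral are exchanged.

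\section{Beer-index}\label{sec:beer}

The boundary $\partial P$ consists of disjoint simple closed polygonal curves.
We direct every edge $e$ so that the interior of $P$ is on its left, and we let $s(e)$ be the corner where $e$ starts.
A point is \emph{left} or \emph{right} of $e$ according to its side of the directed line containing $e$.
A point of $P$ is \emph{generic} if it lies on no line through two corners.
The other points have measure $0$ and will be ignored.
We make no general position assumption on $P$.

For a polygonal path $(q_0,\ldots,q_m)$, define
\[
S(q_0,\ldots,q_m):=\frac12\sum_{i=1}^m\det(q_{i-1},q_i).
\]
The shoelace formula says that if the path goes once counterclockwise around a polygon, then $S$ is the area of that polygon.
Note that $S$ is additive under concatenation of paths and is an affine function of each single point $q_i$.
Moreover, $S(a,o,b)=S(a,b)$ when $a,o,b$ are collinear, as the difference is the signed area of a degenerate triangle.

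\paragraph{The term of a corner.}
Let $v$ be a corner with incident edges $uv$ and $vw$, and let $p$ be a generic point that sees $v$.
The interior angle at $v$ is the union of the half-planes left of $uv$ and $vw$ if $v$ is concave, and their intersection otherwise.
Hence $p$ is left of at least one of the two edges.

If $p$ is left of only one, then $v$ is concave.
The continuation of $pv$ beyond $v$ is left of the other edge, so it enters the interior of $P$.
We call the next point $x$ where it meets $\partial P$ the \emph{shadow} of $v$ from $p$.
As $p$ is generic, $x$ is an interior point of an edge $f$.
We define $A_v(p):=S(\pi)$, where $\pi$ is the following path; see Figure~\ref{fig:cases}:
\begin{equation}\label{eq:path}
\pi:=\begin{cases}
(u,v) & \text{if $p$ is left of both $uv$ and $vw$,}\\
(u,v,x,s(f)) & \text{if $p$ is left of $uv$ only,}\\
(s(f),x,v) & \text{if $p$ is left of $vw$ only.}
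\end{cases}
\end{equation}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95,font=\small,>=stealth]
\begin{scope}
\fill[gray!25] (1.2,1.1)--(0,1.5)--(-1.2,1.2)--(-1.2,2.1)--(1.2,2.1)--cycle;
\draw (1.2,1.1)--(0,1.5)--(-1.2,1.2);
\draw[dashed] (0,0)--(0,1.5);
\draw[blue,very thick,->] (1.2,1.1)--(0,1.5);
\fill (0,0) circle (1.3pt) node[below] {$p$};
\node[below] at (1.2,1.1) {$u$};
\node[above] at (0,1.5) {$v$};
\node[below] at (-1.2,1.2) {$w$};
\end{scope}
\begin{scope}[xshift=3.7cm]
\fill[gray!25] (1.3,1)--(0,1.5)--(1.3,1.9)--cycle;
\fill[gray!25] (-1.3,2.7) rectangle (1.3,2.9);
\draw (1.3,1)--(0,1.5)--(1.3,1.9);
\draw (-1.3,2.7)--(1.3,2.7);
\draw[dashed] (0,0)--(0,1.5);
\draw[blue,very thick,->] (1.3,1)--(0,1.5)--(0,2.7)--(1.3,2.7);
\fill (0,0) circle (1.3pt) node[below] {$p$};
\node[below] at (1.3,1) {$u$};
\node[left] at (0,1.5) {$v$};
\node[right] at (1.3,1.9) {$w$};
\node[below left] at (0,2.7) {$x$};
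\node[above] at (1.3,2.85) {$s(f)$};
\end{scope}
\begin{scope}[xshift=7.7cm]
\fill[gray!25] (-1.3,1)--(0,1.5)--(-1.3,1.9)--cycle;
\fill[gray!25] (-1.3,2.7) rectangle (1.3,2.9);
\draw (-1.3,1)--(0,1.5)--(-1.3,1.9);
\draw (-1.3,2.7)--(1.3,2.7);
\draw[dashed] (0,0)--(0,1.5);
\draw[blue,very thick,->] (1.3,2.7)--(0,2.7)--(0,1.5);
\fill (0,0) circle (1.3pt) node[below] {$p$};
\node[below] at (-1.3,1) {$w$};
\node[right] at (0,1.5) {$v$};
\node[left] at (-1.3,1.9) {$u$};
\node[below left] at (0,2.7) {$x$};
\node[above] at (1.3,2.85) {$s(f)$};
\end{scope}
\begin{scope}[xshift=11.7cm]
\draw[fill=green!20] (0,1.5)--(-0.9,0.3)--(0.7,0)--cycle;
\draw (0,1.5)--(0.9,2.7)--(-0.42,2.4)--cycle;
\draw[dashed] (-0.07,0.555)--(0.075,2.5125);
\fill (-0.07,0.555) circle (1.3pt) node[right] {$p$};
\fill (0.075,2.5125) circle (1.3pt) node[above] {$x$};
\node[right] at (0,1.5) {$v$};
\node[left] at (-0.9,0.3) {$a$};
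\node[right] at (0.7,0) {$b$};
\node[right] at (0.9,2.7) {$a'$};
\node[left] at (-0.42,2.4) {$b'$};
\end{scope}
\end{tikzpicture}
\caption{From the left: the path $\pi$ (blue) in the three cases of~\eqref{eq:path}, with the exterior of $P$ in gray.
Far right: a triangle $\Lambda=vab$ (green) and the opposite triangle $va'b'$.}
\label{fig:cases}
\end{figure}

\paragraph{The area of a visibility polygon.}
We claim that for every generic point $p$,
\begin{equation}\label{eq:local}
\vert\vis(p)\vert=\sum_{\text{corners $v$ seen by $p$}}A_v(p).
\end{equation}

Turn a ray counterclockwise around $p$ and follow the first point where it meets $\partial P$.
This point is a corner exactly when the ray passes through one of the corners $v_1,\ldots,v_k$ seen by $p$, which we index cyclically in the order they are met.
Any other ray first crosses the interior of some edge, and all nearby rays first cross the same edge.
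Between $v_i$ and $v_{i+1}$, the point therefore traces a segment $a_ib_i$ on a single edge $e_i$, and $\vis(p)$ is bounded by the closed path $(a_1,b_1,\ldots,a_k,b_k,a_1)$.
Replacing each segment $(a_i,b_i)$ by the collinear detour $(a_i,s(e_i),b_i)$ does not change $S$.
Cutting the new path at the points $s(e_i)$, we get
\begin{equation}\label{eq:cut}
\vert\vis(p)\vert=\sum_{i=1}^k S\bigl(s(e_{i-1}),\,b_{i-1},\,a_i,\,s(e_i)\bigr).
\end{equation}

It remains to identify the $i$th term.
Let $v=v_i$, with incident edges $uv$ and $vw$.
The segment $pv$ meets $\partial P$ only at $v$, so rays close to it reach the vicinity of $v$ without meeting any edge other than these two.
An edge can be the first one met only if $p$ is left of it, that is, if it is directed counterclockwise around $p$.
Thus the rays just before $v$ cannot meet $vw$ first.
If $p$ is left of $uv$, they meet $uv$, so $(e_{i-1},b_{i-1})=(uv,v)$.
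If not, then $u$ and $w$ are both on the counterclockwise side of $pv$.
The rays then miss both edges and continue to $f$, so $(e_{i-1},b_{i-1})=(f,x)$.
Symmetrically, $(e_i,a_i)$ is $(vw,v)$ if $p$ is left of $vw$, and $(f,x)$ if not.
Since $s(uv)=u$ and $s(vw)=v$, the $i$th path in~\eqref{eq:cut} is the path~\eqref{eq:path}, up to repetitions of $v$.
This proves~\eqref{eq:local}.

We now insert~\eqref{eq:local} in~\eqref{eq:def} and exchange the finite sum with the integral.
As visibility is symmetric, we obtain
\begin{equation}\label{eq:swap}
\vert P\vert^2\,B(P)=\sum_{\text{corners $v$}}\ \iint_{p\in\vis(v)}A_v(p)\diff p.
\end{equation}

\paragraph{Contribution of one triangle.}
Fix a corner $v$.
Up to measure $0$, the polygon $\vis(v)$ is a fan of $O(n)$ triangles with apex $v$.
Each has its base on an edge of $P$ and its two other sides on lines through $v$ and another corner.
Draw all of these lines in full; they include the lines containing $uv$ and $vw$.
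They cut the plane into $O(n)$ wedges, which come in opposite pairs.
Each wedge inside the interior angle at $v$ meets $\vis(v)$ in a triangle with its base on a single edge.
Let $\mathcal T_v$ be the set of these triangles.

Consider $\Lambda=vab\in\mathcal T_v$.
The same case of~\eqref{eq:path} applies to all generic points of $\Lambda$.
In the first case, $A_v$ is constant on $\Lambda$.
In the other two, the opposite wedge contains a triangle $va'b'\in\mathcal T_v$, and all the shadows lie on its base $a'b'$; see Figure~\ref{fig:cases} (far right).
The edge $f$ is then fixed, so $A_v(p)$ is an affine function of the shadow $x$.
Let $\bar x$ be the mean of $x$ when $p$ is uniform in $\Lambda$, and let $\pi_\Lambda$ be the path~\eqref{eq:path} with $x$, if it occurs, replaced by $\bar x$.
In all cases, the integral of $A_v$ over $\Lambda$ is $\vert\Lambda\vert\,S(\pi_\Lambda)$.

To compute $\bar x$, we name $a'$ and $b'$ so that
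\[
v-a'=\alpha\,(a-v),\qquad v-b'=\beta\,(b-v),\qquad\alpha,\beta>0,
\]
and put $\rho:=\alpha/\beta$.
Write $p=v+r\,\bigl((1-t)(a-v)+t\,(b-v)\bigr)$ with $r,t\in[0,1]$.
The area element is $2\vert\Lambda\vert\,r\diff r\diff t$, so $t$ is uniform in $[0,1]$.
The point
\[
a'+\lambda\,(b'-a')=v-(1-\lambda)\,\alpha\,(a-v)-\lambda\,\beta\,(b-v)
\]
is on the line through $p$ and $v$ when $(1-\lambda)\,\alpha t=\lambda\,\beta\,(1-t)$, that is, when $\lambda=\rho t/(1-t+\rho t)$.
Hence
\begin{equation}\label{eq:mean}
\bar x=a'+\mu(\rho)\,(b'-a'),\qquad
\mu(\rho):=\int_0^1\frac{\rho t}{1-t+\rho t}\diff t=
\begin{cases}
\dfrac{\rho\,(\rho-1-\ln\rho)}{(\rho-1)^2} & \text{if $\rho\neq1$,}\\[2ex]
1/2 & \text{if $\rho=1$.}
\end{cases}
\end{equation}
Here we used that for $\rho\neq1$, the integrand equals $\frac{\rho}{\rho-1}\bigl(1-\frac1{1+(\rho-1)t}\bigr)$.
Together with~\eqref{eq:swap}, this gives the formula
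\begin{equation}\label{eq:main}
\boxed{\;B(P)=\frac1{\vert P\vert^2}\sum_{\text{corners $v$}}\ \sum_{\Lambda\in\mathcal T_v}\vert\Lambda\vert\,S(\pi_\Lambda).\;}
\end{equation}

There are $O(n^2)$ terms.
Each of $a,b,a',b'$ is the intersection of two lines spanned by corners, and $\pi_\Lambda$ has at most three segments.
Every term is therefore of the form $R_1+R_2\ln R_3$, where $R_1,R_2,R_3$ are rational expressions of size $O(1)$ in the coordinates of the corners.
The common factor $1/\vert P\vert^2$ is computed once in $O(n)$ time, or removed by scaling $P$ to area $1$ as in~\cite{af}.

\paragraph{Running time.}
Like~\cite{af}, we use the following result of Asano, Asano, Guibas, Hershberger and Imai~\cite{aaghi}: disjoint polygons with $n$ edges in total can be preprocessed in $O(n^2)$ time and space so that the visibility polygon of a given point is reported in $O(n)$ time.
(It only serves to save a logarithmic factor over the textbook sweep around each corner~\cite{book}.)
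This gives the fan of every corner, in angular order and with the edge containing each base, in $O(n^2)$ time altogether.\footnote{If the subroutine requires that no three corners are collinear, run it on a symbolic perturbation~\cite{em} and discard the triangles whose angle at the apex is $0$ in $P$.
This is correct because a ray from $v$ into $P$ that contains no other corner keeps its first edge under small perturbations.}

For each corner $v$, we merge the cyclically sorted list of directions of its fan with the list of the opposite directions.
In $O(n)$ time, this yields every wedge together with the edges seen in it and in the opposite wedge.
From these, we write down each term of~\eqref{eq:main} in $O(1)$ time.
The total time and space is $O(n^2)$, which proves Theorem~\ref{thm:beer}.

\section{Concluding remarks}

The convex corners can be eliminated from~\eqref{eq:main}.
For any numbers $c(e)$, adding $c(e_{i-1})-c(e_i)$ to the $i$th term of~\eqref{eq:cut} leaves the sum unchanged and alters $A_v$ by a constant on each triangle.
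Suppose that $P$ is simple and has $\kappa\geq1$ concave corners.
By one walk along $\partial P$, we can arrange that $c(vw)=c(uv)+S(u,v)$ at all corners $v$ except a single concave one.
The terms of all corners that are not concave then vanish.
A visibility polygon in a simple polygon can be found in $O(n)$ time~\cite{js}, so we get $B(P)$ in $O(\kappa n)$ time, as a sum of terms involving the precomputed numbers $c(e)$.

In the worst case, our algorithm is still quadratic.
We leave open the question from~\cite{af} of whether this can be improved.

\appendix
\section{A calculation by hand}

We illustrate~\eqref{eq:main} on the L-shaped polygon $P=[-1,1]^2\setminus(0,1]^2$, which has area $3$.
A convex corner $v$ contributes $\vert\vis(v)\vert\,S(u,v)$.
The convex corners $(-1,-1)$, $(1,-1)$, $(1,0)$, $(0,1)$ and $(-1,1)$ thus contribute
\[
3\cdot1+\tfrac52\cdot1+2\cdot\tfrac12+2\cdot0+\tfrac52\cdot\tfrac12=\tfrac{31}4.
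\]
The concave corner is the origin, so the segments ending there add nothing to $S$.
Four of its triangles cast a shadow, and each of them has area $1/2$ and $\rho=1$:
\begin{center}
\begin{tabular}{|l|l|l|r|}
\hline
Base of $\Lambda$ & $\bar x$ & $s(f)$ & $S(\pi_\Lambda)$ \\
\hline
$(0,-1),(1,-1)$ & $(-1/2,1)$ & $(0,1)$ & $-1/4$ \\
$(1,-1),(1,0)$ & $(-1,1/2)$ & $(-1,1)$ & $-1/4$ \\
$(0,1),(-1,1)$ & $(1/2,-1)$ & $(-1,-1)$ & $3/4$ \\
$(-1,1),(-1,0)$ & $(1,-1/2)$ & $(1,-1)$ & $1/4$ \\
\hline
\end{tabular}
\end{center}
They contribute $1/4$ in total, so $B(P)=(31/4+1/4)/9=8/9$.

This agrees with a direct count.
A pair is blocked exactly when it has one point in each of the two outer unit squares and its segment passes above the origin.
By the symmetry $(p,q)\mapsto(-q,-p)$, this happens for half of the pairs in those squares.
The blocked ordered pairs therefore have measure $1$ out of $9$.

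\end{document}
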